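\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Hs}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\Km}{\mathbf K}
\newcommand{\kv}{\mathbf k}
\newcommand{\Id}{\mathbf I}
\newcommand{\fh}{\widehat f}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\im}{\mathrm i}

\begin{document}
\title{\Large Minimax regret of Thompson sampling and expected improvement\\ with rescaled Gaussian process priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

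\begin{abstract}
Thompson sampling, expected improvement and the upper confidence bound rule are the standard ways of optimizing a noisy function with a Gaussian process (GP). For an objective of smoothness $\alpha$ in $d$ variables, their known frequentist regret bounds exceed the minimax rate $n^{(\alpha+d)/(2\alpha+d)}$ by a power of the horizon $n$, and it has been open whether this loss is inherent in the rules. We show that it is not. With a squared exponential prior of length-scale $n^{-1/(2\alpha+d)}$ and a polylogarithmic variance inflation, all three rules attain the minimax rate up to logarithmic factors. This holds for every $\alpha>0$, every dimension and every compact domain, over H\"older balls and hence over Mat\'ern RKHS balls. For rescaled Mat\'ern priors of smoothness $\nu\ge\alpha$, inflated according to their local information gain, we find the exact regret exponent. At $\nu=\alpha$ it equals the exponent in the classical upper bound for Thompson sampling. The proofs identify the posterior covariance with the residual of a noiseless ridge regression, and show that it decays exponentially in space for every design.
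\end{abstract}

\section{Introduction and preliminaries}

Gaussian process (GP) bandit optimization is a Bayesian method for maximizing an unknown function $f^\ast$ over a compact set $\X\subset[0,1]^d$. In round $t=1,\dots,n$, one picks $X_t\in\X$ in the light of the past data and observes
\[
Y_t=f^\ast(X_t)+w_t,
\]
where $w_t$ is noise. Performance is measured by the regret $R_n=\sum_{t=1}^n\{f^\ast(x^\ast)-f^\ast(X_t)\}$, where $x^\ast$ maximizes $f^\ast$ over $\X$. The point $X_t$ is computed from the current GP posterior. Thompson sampling (TS) maximizes a posterior draw, expected improvement (EI) maximizes the expected gain over an incumbent value, and the upper confidence bound rule (UCB) maximizes a posterior quantile.

The frequentist theory of these rules has a long-standing gap. Let $f^\ast$ lie in a ball of the reproducing kernel Hilbert space (RKHS) of the Mat\'ern kernel with smoothness $\alpha$, and ignore logarithms. No algorithm has worst-case regret below $n^{(\alpha+d)/(2\alpha+d)}$ on the cube \cite{SBC}. This rate is $\sqrt{n\gamma_n}$, where $\gamma_n$ is the maximal information gain \cite{SKKS,VKP}. The available bounds for UCB and TS \cite{SKKS,CG} and for EI \cite{TGRV} are instead
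\begin{equation}\label{eq:old}
\gamma_n\sqrt n\approx n^{(2\alpha+3d)/(4\alpha+2d)},
\end{equation}
which is not even sublinear if $\alpha\le d/2$. The loss comes from multiplying the posterior standard deviation by $\sqrt{\gamma_n}$ to protect against the adaptivity of the design. Vakili, Scarlett and Javidi \cite{VSJ} asked whether it is an artifact of the analysis or a shortcoming of the algorithms.

There has been progress on several sides. For UCB, Whitehouse, Wu and Ramdas \cite{WWR} lowered the exponent to $(\alpha+2d)/(2\alpha+2d)$ by tuning the ridge parameter. Wang and Zhang \cite{WZ} showed, under a uniform confidence assumption, that polynomial inflation makes UCB suboptimal, and Xu \cite{Xu} lists as open whether UCB with its usual update and acquisition rule can be tuned to reach the Mat\'ern rate. For TS, Roy et al.\ \cite{Roy} interpret the inflation as tempering of the likelihood, but we know of no improvement on the exponent in \eqref{eq:old}. Sharper results for TS concern objectives drawn from the prior \cite{RVR,TI} or noiseless observations \cite{WZWN}. The bounds of \cite{GL} for smoothness classes on an interval also leave a polynomial gap. A remedy valid for all kernels is unlikely: linear TS can fail without inflation \cite{HB}, and confidence intervals under adaptive sampling cannot in general be as short as under a fixed design \cite{Lat}; see also \cite{HSL} on the latter question. The minimax rate itself is attained by other algorithms, which split or thin the data, eliminate regions, or fit separate models on a partition \cite{Valko,SVZ,LS,TIT,LWS}. Partitioning for Mat\'ern bandits was proposed in \cite{JBG}.

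This article answers the question of \cite{VSJ} by determining the regret of the three rules along the Mat\'ern family of priors. We use a stationary prior of smoothness $\nu\in[\alpha,\infty]$, with $\nu=\infty$ the squared exponential kernel, and we shorten its length-scale as is customary in nonparametric regression \cite{vdVvZ}. (Shrinking length-scales were used in \cite{BSK} to cope with unknown hyperparameters.) There is a single GP, it is conditioned on all the data, and the acquisition rules are unchanged. With the tuning \eqref{eq:tuning} below, the worst-case regret of each rule over an $\alpha$-H\"older ball on the cube is $n^{\min(1,\beta)}$ up to logarithmic factors, where
\begin{equation}\label{eq:beta}
\beta=\frac{\alpha+d}{2\alpha+d}+\frac\alpha\nu\cdot\frac{d}{2(2\alpha+d)}.
\end{equation}
At $\nu=\alpha$, the tuning has unit length-scale and inflation $\sqrt{\gamma_n}$ up to logarithms, and $\beta$ is the exponent in \eqref{eq:old}. So that exponent is not an artifact of the analysis. At $\nu=\infty$, the inflation is polylogarithmic and $\beta$ is the minimax exponent. So the loss is not inherent in the rules either. To our knowledge, these are the first frequentist regret bounds with the optimal exponent for noisy TS and EI on such classes.

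Our proofs start from an idea of Yang, Bhattacharya and Pati \cite{YBP}. They observed that the posterior covariance of a GP is the bias of a noiseless kernel ridge regression (KRR), and used this to treat the posterior under a scaled prior as a local smoother with an equivalent kernel in the sense of Silverman \cite{Sil}. Their design is i.i.d., and they compare the smoother with its population version. A bandit design has no population version, so we estimate the noiseless regression directly and show that the equivalent kernel is local for \emph{every} design. The price of adaptivity is then the information gain of one small neighborhood. A second difficulty is that $f^\ast$ lies outside the RKHS of the prior. The usual remedy is to widen the confidence bounds in proportion to the misspecification \cite{LSW,BK}, which would change the algorithm. We show that no widening is needed, because confidence bounds can be dispensed with once the neighborhood of $x^\ast$ has been sampled often enough.

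We stress the scope of the result. The optimal prior is smoother than the kernel whose RKHS defines the Mat\'ern class, and we do not decide whether the Mat\'ern-$\alpha$ prior itself is optimal under polylogarithmic inflation. The tuning uses $\alpha$ and $n$. The powers of $\log n$ have not been optimized.

\subsection{Notation}

We write $L=\log n$, and $|\cdot|$ for the Euclidean norm. Positive constants $c,C,C_1,\dots$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $d$, $\alpha$, $\nu$, the radius $B$ of the function class and the noise level $\sigma$. Throughout, $n$ exceeds a threshold depending on the same quantities. Table~\ref{tab:not} in \S\ref{sec:proofs} collects the main symbols.

\subsection{Review of stationary kernels and their RKHS}

For $\nu\in(0,\infty]$, let $S$ be the probability density on $\R^d$ given by
\[
S(\xi)\propto(1+|\xi|^2)^{-\nu-d/2}\quad(\nu<\infty),\qquad S(\xi)\propto e^{-|\xi|^2/2}\quad(\nu=\infty).
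\]
Put $k(z)=\int e^{\im\xi\cdot z}S(\xi)\,d\xi$ and $K(x,x')=k((x-x')/\ell)$. This is the Mat\'ern kernel for $\nu<\infty$ and the squared exponential kernel for $\nu=\infty$, with length-scale $\ell$ and $K(x,x)=1$. We always take $1/n\le\ell\le1$. Let $\Hs$ be the RKHS of $K$ on $\R^d$, and $K_x=K(x,\cdot)$. If $g(x_0+\ell z)=\int e^{\im\xi\cdot z}\widetilde g(\xi)\,d\xi$ for some $x_0$, then
\begin{equation}\label{eq:norm}
\|g\|_\Hs^2=\int|\widetilde g(\xi)|^2\,S(\xi)^{-1}\,d\xi.
\end{equation}
We define $\gamma_n$ as the maximum of $\log\det(\Id+\Km)$ over the kernel matrices $\Km$ of $n$ points of $\X$.

\section{Framework}

The three rules are defined in \S\ref{sec:rules}. In \S\ref{sec:ek} we show that the equivalent kernel of the posterior mean is local. In \S\ref{sec:krr} we deduce error bounds that hold under any adaptive design.

\subsection{GP bandit optimization}\label{sec:rules}

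Let $\F_t$ be generated by the data and all randomization of the first $t$ rounds. The following assumption is in force throughout.

\paragraph{Assumption (N):} Given $\F_{t-1}$ and the randomization used to choose $X_t$, the conditional mean of $e^{\lambda w_t}$ is at most $e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$.

\medskip
Let $\Km_t=(K(X_i,X_j))_{i,j\le t}$ and $\kv_t(x)=(K(X_i,x))_{i\le t}$, and put
\begin{align*}
\fh_t(x)&=\kv_t(x)^\T(\Km_t+\Id)^{-1}(Y_1,\dots,Y_t)^\T,\\
C_t(x,x')&=K(x,x')-\kv_t(x)^\T(\Km_t+\Id)^{-1}\kv_t(x'),\qquad s_t(x)=C_t(x,x)^{1/2}.
\end{align*}
Under the prior $\mathrm{GP}(0,v^2K)$ and a Gaussian working likelihood with variance $v^2$, the posterior is $\mathrm{GP}(\fh_t,v^2C_t)$. We call $v\ge1$ the inflation. In round $t$, each rule takes $X_t$ to be a maximizer over $\X$ of the following function, with ties broken by a fixed measurable rule.
\begin{description}
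\item[(TS)] $\fh_{t-1}+vZ_t$, where $Z_t\sim\mathrm{GP}(0,C_{t-1})$ given $\F_{t-1}$, taken with continuous paths.
\item[(EI)] $\mathrm{EI}_t(x)=\E_\zeta\big(\fh_{t-1}(x)+v\,s_{t-1}(x)\,\zeta-\max_\X\fh_{t-1}\big)_+$, where $\zeta\sim N(0,1)$.
\item[(UCB)] $V_t=\fh_{t-1}+v\,s_{t-1}$.
\end{description}

\subsection{Locality of the equivalent kernel}\label{sec:ek}

Give $\Hs$ the inner product $\langle g,u\rangle_t=\langle g,u\rangle_\Hs+\sum_{i\le t}g(X_i)u(X_i)$. The posterior mean is the KRR estimator, that is, the minimizer of $\sum_{i\le t}(Y_i-g(X_i))^2+\|g\|_\Hs^2$. Its normal equation is
\begin{equation}\label{eq:normal}
\langle\fh_t,u\rangle_t=\sum_{i\le t}Y_i\,u(X_i),\qquad u\in\Hs.
\end{equation}
As observed in \cite{YBP}, $C_t(x,\cdot)=K_x-\widehat K_x$, where $\widehat K_x$ is the KRR fit to the noiseless responses $K_x(X_i)$. Explicitly,
\begin{equation}\label{eq:resid}
C_t(x,x')=K(x,x')-\sum_{i\le t}q_iK(X_i,x'),\qquad(\Km_t+\Id)\,q=\kv_t(x).
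\end{equation}
Taking $x'=X_i$ gives $q_i=C_t(x,X_i)$. Hence $\fh_t(x)=\sum_iC_t(x,X_i)Y_i$, and $C_t$ is the exact equivalent kernel of the estimator. The normal equation for $\widehat K_x$ gives $\langle C_t(x,\cdot),u\rangle_t=u(x)$, so that
\begin{equation}\label{eq:var}
s_t(x)=\sup_{u\ne0}\frac{|u(x)|}{\|u\|_t},\qquad(1+t)^{-1/2}\le s_t(x)\le s_{t-1}(x)\le1.
\end{equation}
The lower bound comes from the choice $u=K_x$.

\begin{theorem}[Decay of the equivalent kernel]\label{thm:decay}
Let $\kappa=(2\nu+d+1)^{-1}$ if $\nu<\infty$, and $\kappa=(\log8n)^{-1/2}$ if $\nu=\infty$. For every $t\le n$ and all points $X_1,\dots,X_t,x,x'\in\R^d$,
\[
|C_t(x,x')|\le C\,n\,\exp(-\kappa|x-x'|/\ell).
\]
\end{theorem}

The points may cluster or coincide. The condition number of $\Km_t+\Id$ can therefore be of order $n$, and general results on inverses of banded matrices \cite{DMS} would give a decay length that exceeds $\ell$ by a power of $n$. Our proof conjugates by an exponential weight, following Combes and Thomas \cite{CT}, and uses the sign of the resulting spectral density in place of its size.

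Set $r=11\,\ell L/\kappa$, so that $|C_t(x,x')|\lesssim n^{-10}$ when $|x-x'|\ge r$. Partition $\R^d$ into a grid of half-open cubes of side $r$, and call those that meet $\X$ \emph{cells}. Since $r\ge\ell$, there are $O(\ell^{-d})$ cells. For a cell $Q$, let $Q^+$ be the concentric half-open cube of side $3r$, and let $N_t^Q$ be the number of $i\le t$ with $X_i\in Q^+$. Let $\fh_t^Q$ and $s_t^Q$ be computed from these $N_t^Q$ observations alone. Cells appear only in the analysis.

\begin{corollary}[Reduction to local data]\label{cor:local}
For every design, every $t\le n$, every cell $Q$ and every $x\in Q$,
\[
|\fh_t(x)-\fh_t^Q(x)|\lesssim n^{-8}\max_{i\le t}|Y_i|,\qquad s_t(x)\le s_t^Q(x)\le2s_t(x).
\]
\end{corollary}

\subsection{Error bounds for the KRR estimator under adaptive sampling}\label{sec:krr}

We only require that $f^\ast$ can be approximated locally from $\Hs$.

\paragraph{Assumption (A):} We have $\sup_\X|f^\ast|\lesssim1$, and there are $A,\ve\ge0$ such that every cell $Q$ admits a function $g_Q\in\Hs$ with $\|g_Q\|_\Hs\le A$ and $\sup_{Q^+\cap\X}|f^\ast-g_Q|\le\ve$.

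\medskip
Put $\theta=d/(2\nu+d)$, which is $0$ for $\nu=\infty$, and
\[
\Psi(N)=A^2+\ve^2N+L^{2d+1}(1+N)^\theta.
\]

\begin{theorem}[Local error bounds]\label{thm:krr}
Assume {\bf(A)}, and let the design be chosen by any sequential rule. With probability at least $1-n^{-11}$, the following hold for all $t\le n$ and all cells $Q$, where $\Psi=\Psi(N_t^Q)$ and the sums run over the $i\le t$ with $X_i\in Q$:
\begin{gather}
|\fh_t(x)-f^\ast(x)|\le\ve+C\,\Psi^{1/2}s_t(x)\quad\text{for all }x\in Q\cap\X,\label{eq:band}\\
\sum_i(\fh_t-f^\ast)^2(X_i)\lesssim\Psi,\qquad
\sum_i(\fh_{i-1}-f^\ast)^2(X_i)\lesssim L\Psi,\qquad
\sum_is_{i-1}^2(X_i)\lesssim\Psi.\label{eq:sums}
\end{gather}
\end{theorem}

We now specify the function class. For $\alpha>0$, let $\Theta^\alpha(B)$ consist of the functions $f=\sum_{j\ge0}f_j$ on $\R^d$ such that $\|f_j\|_\infty\le B2^{-j\alpha}$ and the Fourier transform of $f_j$ is supported in $\{|\xi|\le2^j\}$. This is a ball of the H\"older--Zygmund space of order $\alpha$. By the Littlewood--Paley decomposition, it contains the ball of radius $cB$ in the H\"older space $C^\alpha(\R^d)$. It also contains the ball of radius $cB$ in the Sobolev space $H^{\alpha+d/2}(\R^d)$, which is the RKHS of the Mat\'ern-$\alpha$ kernel with unit length-scale.

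For $\nu\in[\alpha,\infty]$ we use the tuning
\begin{equation}\label{eq:tuning}
h=n^{-1/(2\alpha+d)},\qquad m=h^{-\alpha/\nu},\qquad\ell=mh,\qquad v=m^{d/2}L^{d+1}.
\end{equation}
Here $h$ is the usual optimal bandwidth, and $m=1$ when $\nu=\infty$. Neither $B$ nor $\sigma$ enters. Let
\[
N_0=n\ell^d=m^dh^{-2\alpha}\in[1,n],\qquad G=m^dL^{2d+1}=v^2/L.
\]
A uniform design would place $N_0$ points in a cube of side $\ell$.

\begin{corollary}[H\"older classes]\label{cor:holder}
Let $f^\ast\in\Theta^\alpha(B)$ and use \eqref{eq:tuning}. Then {\bf(A)} holds with $\ve\asymp h^\alpha$ and $A^2\lesssim G$, and
\[
\Psi(N)\lesssim G\,(1+N/N_0)\quad\text{for all }N\ge0.
\]
In particular, for any fixed $C_0$, on the event of Theorem~\ref{thm:krr},
\begin{equation}\label{eq:light}
|\fh_t(x)-f^\ast(x)|\le\ve+\tfrac12v\,s_t(x)\quad\text{whenever }x\in Q\cap\X\text{ and }N_t^Q\le C_0N_0.
\end{equation}
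\end{corollary}

Thus the credible band covers $f^\ast$, up to $\ve$, wherever the design is not too dense. A good bandit rule will eventually make the design much denser than this near $x^\ast$, so \eqref{eq:light} alone does not bound the regret.

\section{Regret of the three rules}

\subsection{Upper bounds and minimax optimality}

\begin{theorem}[Regret under rescaled priors]\label{thm:upper}
Let $\alpha>0$, $\nu\in[\alpha,\infty]$, and let $\X\subset[0,1]^d$ be any nonempty compact set. Run TS, EI or UCB with the tuning \eqref{eq:tuning}. For every $f^\ast\in\Theta^\alpha(B)$, with probability at least $1-n^{-10}$,
\[
R_n\lesssim n^\beta(\log n)^{2d+3},
\]
where $\beta$ is given by \eqref{eq:beta}.
\end{theorem}

Since $R_n\lesssim n$ always, the case $\nu=\infty$ gives our main result.

\begin{corollary}[Minimax rate for H\"older and Mat\'ern classes]\label{cor:minimax}
Run TS, EI or UCB with
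\[
K(x,x')=\exp\big(-\tfrac12\,n^{2/(2\alpha+d)}\,|x-x'|^2\big),\qquad v=(\log n)^{d+1}.
\]
Then
\[
\sup_{f^\ast\in\Theta^\alpha(B)}\E R_n\lesssim n^{(\alpha+d)/(2\alpha+d)}(\log n)^{2d+3}.
\]
\end{corollary}

On $\X=[0,1]^d$ with Gaussian noise, every algorithm has $\E R_n\gtrsim n^{(\alpha+d)/(2\alpha+d)}$ for some $f^\ast$ in a fixed ball of the Mat\'ern-$\alpha$ RKHS \cite{SBC}. Corollary~\ref{cor:minimax} is therefore optimal up to the logarithmic factor, both for that ball and for the larger H\"older ball. Nothing is assumed about the number, location or curvature of the maxima.

The proof of Theorem~\ref{thm:upper} has two phases. Until about $N_0$ points have fallen near $x^\ast$, the bound \eqref{eq:light} makes the rule optimistic, and these points are nearly optimal on average. Afterwards they serve as a benchmark. The posterior mean fits them well on average, so the rule only selects points whose predicted value is close to their average value or better. This average may deteriorate as points are added, but only by a small additive amount each time their number doubles.

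Locality also helps when the prior is correctly specified.

\begin{corollary}[Squared exponential RKHS, uniformly in the length-scale]\label{cor:gauss}
Let $\nu=\infty$, $\ell\in[1/n,1]$ and $\|f^\ast\|_\Hs\le B$. Under any sequential design, with probability at least $1-n^{-10}$,
\[
|\fh_t(x)-f^\ast(x)|\lesssim(\log n)^{d+1/2}s_t(x)\quad\text{for all }t\le n,\ x\in\X.
\]
With $v=(\log n)^{d+1}$, each of TS, EI and UCB has $R_n\lesssim(\log n)^{d+3/2}\sqrt{n\gamma_n}$ with the same probability. The constants do not depend on $\ell$.
\end{corollary}

This is of interest when $\ell$ is polynomially small. Then $\gamma_n$ is a power of $n$ on the cube, and the usual width $\sqrt{\gamma_n}\,s_t(x)$ and regret $\gamma_n\sqrt n$ are larger by a power of $n$.

\subsection{Matching lower bound for Mat\'ern priors}

The second term of \eqref{eq:beta} cannot be removed by a better analysis.

\begin{theorem}[Sharpness of the exponent]\label{thm:lower}
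Let $\alpha\le\nu<\infty$ and $\X=[0,1]^d$. Run TS, EI or UCB with the tuning \eqref{eq:tuning}. There is $f^\ast\in C_c^\infty(\R^d)$, lying both in $\Theta^\alpha(B)$ and in the ball of radius $B$ of $H^{\alpha+d/2}(\R^d)$, such that with probability at least $1-n^{-10}$,
\[
R_n\gtrsim n^{\min(1,\beta)}(\log n)^{-(d+3)(2+d/\nu)}.
\]
If $\nu\le d/2$, then $\beta\ge1$ and $f^\ast$ can be taken independent of $n$.
\end{theorem}

\begin{remark}
For $\nu=\alpha$ we have $\ell=1$ and $v=n^{d/(4\alpha+2d)}L^{d+1}$. Up to logarithms, this is the inflation of \cite{CG} held at its final value. With it, TS and EI really incur the regret \eqref{eq:old} if $\alpha>d/2$, and nearly linear regret on a fixed smooth function if $\alpha\le d/2$. For UCB with $\nu=\alpha$, polynomial lower bounds were obtained earlier in \cite{WZ}.
\end{remark}

\section{Proofs}\label{sec:proofs}

The results are proved in the order stated. Two lemmas are stated where they are first needed and proved at the end.

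\subsection{Summary of notation and concentration inequalities}

\begin{table}[h]
\centering
\caption{Main symbols}\label{tab:not}
\begin{tabular}{l|l}
Symbol & Meaning\\\hline
$\fh_t,\ v^2C_t,\ v\,s_t$ & posterior mean, covariance and standard deviation\\
$h,\ \ell=mh,\ r$ & bandwidth, length-scale, side of a cell\\
$\rho$ & $3r/\ell=33L/\kappa$, of order $L$ if $\nu<\infty$ and $L^{3/2}$ if $\nu=\infty$\\
$N_t^Q$ & number of design points in $Q^+$ after round $t$\\
$N_0,\ G$ & $n\ell^d$ and $m^dL^{2d+1}$\\
$V_t(x)$ & $\fh_{t-1}(x)+v\,s_{t-1}(x)$\\
$b,\ U_t$ & $b=C_1v\sqrt L$ and $U_t=\fh_{t-1}(X_t)+b\,s_{t-1}(X_t)$\\
$\omega(x),\ \omega_t,\ W_t$ & $e^{-|x-x^\ast|/r}$, $\omega(X_t)$ and $\sum_{i\le t}\omega_i$
\end{tabular}
\end{table}

We use three standard inequalities. Each displayed bound holds for all $t$ simultaneously with probability at least $1-e^{-z}$.

First, fix a Borel set. Let $\Km$ and $w$ be the kernel matrix and noise vector of the rounds $i\le t$ in which $X_i$ lies in that set. The self-normalized bound in Hilbert space \cite{AY,WWR}, applied to the features $K_{X_i}$ multiplied by the indicator of the set, states that
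\begin{equation}\label{eq:sn}
w^\T\Km(\Km+\Id)^{-1}w\le\sigma^2\{\log\det(\Id+\Km)+2z\}.
\end{equation}
Second, if each $a_i$ is determined before $w_i$ is drawn, then
\begin{equation}\label{eq:mg}
2\sum_{i\le t}a_iw_i\le\frac14\sum_{i\le t}a_i^2+8\sigma^2z.
\end{equation}
Third, if $\xi_i\in[0,1]$ is $\F_i$-measurable and $\bar\xi_i=\E(\xi_i\mid\F_{i-1})$, then
\begin{equation}\label{eq:mult}
\sum_{i\le t}\xi_i\le2\sum_{i\le t}\bar\xi_i+z,\qquad\sum_{i\le t}\bar\xi_i\le2\sum_{i\le t}\xi_i+2z.
\end{equation}
The bounds \eqref{eq:mg} and \eqref{eq:mult} follow from Ville's inequality for nonnegative supermartingales. For \eqref{eq:mg}, use (N) with $\lambda=a_i/(4\sigma^2)$. For \eqref{eq:mult}, use $e^\xi\le1+2\xi$ and $e^{-\xi}\le1-\xi/2$ on $[0,1]$.

\subsection{Proof of Theorem~\ref{thm:decay}}

By dilation we may take $\ell=1$. Let $a\in\R^d$ with $|a|=\kappa$. We claim that
\begin{equation}\label{eq:shift}
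e^{a\cdot z}k(z)=\int e^{\im\xi\cdot z}S(\xi+\im a)\,d\xi,\qquad
\int|S(\xi+\im a)|\,d\xi\le C,\qquad
\int\big(\operatorname{Re}S(\xi+\im a)\big)_-d\xi\le\frac1{2n}.
\end{equation}

\paragraph{If $\nu<\infty$:} Here $\kappa<1/2$, and $S(\xi+\im a)$ is a positive multiple of
\[
(1-|a|^2+|\xi|^2+2\im\,a\cdot\xi)^{-\nu-d/2}.
\]
The base has real part at least $3/4+|\xi|^2$, also when $a$ is replaced by a shorter vector. This justifies shifting the contour in the direction $a$, and gives the first two claims. The argument of the base is at most $2\kappa|\xi|/(3/4+|\xi|^2)\le2\kappa$ in absolute value. So the argument of $S(\xi+\im a)$ is at most $(2\nu+d)\kappa<1$ in absolute value, and its real part is positive.

\paragraph{If $\nu=\infty$:} Here $S(\xi+\im a)=e^{\kappa^2/2}e^{-\im a\cdot\xi}S(\xi)$ with $e^{\kappa^2/2}\le2$, which gives the first two claims. The real part is negative only where $|a\cdot\xi|>\pi/2$. Under $S$, this set has probability at most $2e^{-\pi^2/(8\kappa^2)}\le1/(4n)$. This proves \eqref{eq:shift}.

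\medskip
In particular $|e^{a\cdot z}k(z)|\le C$ for all $z$. Choosing $a$ parallel to $z$ gives
\begin{equation}\label{eq:kdecay}
|k(z)|\le Ce^{-\kappa|z|}.
\end{equation}

Now choose $a$ with $a\cdot(x'-x)=\kappa|x'-x|$. Let $\mathbf D$ be the diagonal matrix with entries $e^{a\cdot(X_i-x)}$. The matrix $\mathbf M=\mathbf D\Km_t\mathbf D^{-1}$ has entries $e^{a\cdot(X_i-X_j)}k(X_i-X_j)$. For $y\in\R^t$, \eqref{eq:shift} gives
\[
y^\T\mathbf My=\int\Big|\sum_jy_je^{\im\xi\cdot X_j}\Big|^2\operatorname{Re}S(\xi+\im a)\,d\xi\ge-\frac{t|y|^2}{2n}\ge-\frac{|y|^2}2.
\]
Hence $|(\mathbf M+\Id)y|\ge|y|/2$. The vector $q$ in \eqref{eq:resid} satisfies $(\mathbf M+\Id)\mathbf Dq=\mathbf D\kv_t(x)$, and the entries of the right side are bounded by $C$. Therefore $|\mathbf Dq|\le2C\sqrt n$. Finally, by \eqref{eq:resid},
\[
e^{a\cdot(x'-x)}C_t(x,x')=e^{a\cdot(x'-x)}k(x'-x)-\sum_i(\mathbf Dq)_i\,e^{a\cdot(x'-X_i)}k(x'-X_i),
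\]
which is at most $C+2C^2n$ in absolute value.\qed

\subsection{Proof of Corollary~\ref{cor:local}}

Split $\{1,\dots,t\}$ into $I=\{i:X_i\in Q^+\}$ and its complement $J$, and drop the subscript $t$ from $\Km_t$ and $\kv_t$. For $i\in J$ we have $|X_i-x|\ge r$, so $|q_i|=|C_t(x,X_i)|\lesssim n^{-10}$. Let $q^Q=(\Km_{II}+\Id)^{-1}\kv(x)_I$, extended by zero to $J$. By \eqref{eq:resid},
\[
(\Km_{II}+\Id)(q-q^Q)_I=-\Km_{IJ}\,q_J.
\]
The operator norm of $\Km_{IJ}$ is at most $n$, so $|q-q^Q|\le(n+1)|q_J|\lesssim n^{-17/2}$. Taking the inner product with $(Y_i)_{i\le t}$ gives the first claim. Taking it with $\kv(x)$ gives $|s_t^Q(x)^2-s_t(x)^2|\lesssim n^{-8}$. The second claim now follows from \eqref{eq:var}, which also shows that discarding data cannot decrease $s_t$.\qed

\subsection{Proof of Theorem~\ref{thm:krr}}

We need a bound on the information gain of one enlarged cell. It is proved in \S\ref{sec:info}.

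\begin{lemma}\label{lem:info}
The kernel matrix $\Km$ of any $N\le n$ points in a cube of side $3r$ satisfies $\log\det(\Id+\Km)\lesssim L^{2d+1}(1+N)^\theta$.
\end{lemma}

We apply \eqref{eq:sn} and \eqref{eq:mg} once for each cell, with $z=(d+12)L$. We also require $\max_{i\le n}w_i^2\le CL$. There are $O(n^d)$ cells, so all of this holds with probability at least $1-n^{-11}$. On this event, Corollary~\ref{cor:local} gives
\begin{equation}\label{eq:close}
\sup_Q|\fh_t-\fh_t^Q|\le n^{-7}\quad\text{for all }t\le n\text{ and all }Q.
\end{equation}
Fix $Q$ and $t$. Let $I=\{i\le t:X_i\in Q^+\}$, and let $\Km,Y,w$ be the corresponding kernel matrix, responses and errors. Put $g=g_Q$ and $\eta_i=(f^\ast-g)(X_i)$, so that $\sum_I\eta_i^2\le\ve^2N_t^Q$.

\paragraph{Estimation error:} Let $\langle\cdot,\cdot\rangle_I$ be the inner product of \S\ref{sec:ek} formed with the points in $I$. By \eqref{eq:normal},
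\[
\langle\fh_t^Q-g,u\rangle_I=\sum_Iw_iu(X_i)+\sum_I\eta_iu(X_i)-\langle g,u\rangle_\Hs.
\]
The reproducing kernel of this inner product, evaluated at the design points, is the matrix $\Km(\Km+\Id)^{-1}$. So the first functional on the right has squared norm $w^\T\Km(\Km+\Id)^{-1}w$. The other two have squared norms at most $\ve^2N_t^Q$ and $A^2$. By \eqref{eq:sn} and Lemma~\ref{lem:info},
\[
\|\fh_t^Q-g\|_I^2\lesssim\Psi.
\]
This bounds $\sum_I(\fh_t^Q-g)^2(X_i)$, and with \eqref{eq:close} gives the first bound in \eqref{eq:sums}. It also gives $|\fh_t^Q(x)-g(x)|\lesssim\Psi^{1/2}s_t^Q(x)$. Since $s_t^Q\le2s_t$ on $Q$ and $n^{-7}\le s_t$, the bound \eqref{eq:band} follows.

\paragraph{Prediction error:} For $i\in I$ put $\varsigma_i=s_{i-1}^Q(X_i)\le1$ and $u_i=(f^\ast-\fh_{i-1}^Q)(X_i)$. Factorizing the $N(0,\Km+\Id)$ density into its successive conditional densities gives
\[
\log\det(\Id+\Km)=\sum_I\log(1+\varsigma_i^2),\qquad Y^\T(\Km+\Id)^{-1}Y=\sum_I\frac{(u_i+w_i)^2}{1+\varsigma_i^2}.
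\]
The first identity and Lemma~\ref{lem:info} give $\sum_I\varsigma_i^2\lesssim\Psi$, and hence the third bound in \eqref{eq:sums}. The left side of the second identity is the minimal value of the KRR objective (see also \cite{ZK}). It is therefore at most $\sum_I(\eta_i+w_i)^2+A^2$. With $p_i=(1+\varsigma_i^2)^{-1}\in[1/2,1]$, we obtain
\[
\sum_Ip_iu_i^2\le A^2+\sum_I\eta_i^2+\sum_I\varsigma_i^2w_i^2+2\sum_I(\eta_i-p_iu_i)w_i.
\]
Apply \eqref{eq:mg} with $a_i=\eta_i-p_iu_i$ when $X_i\in Q^+$, and $a_i=0$ otherwise. It bounds the last term by $\frac12\sum_I\eta_i^2+\frac12\sum_Ip_iu_i^2+CL$. Also $\sum_I\varsigma_i^2w_i^2\lesssim L\Psi$. Thus $\sum_Iu_i^2\lesssim L\Psi$, and \eqref{eq:close} gives the second bound in \eqref{eq:sums}.\qed

\subsection{Proof of Corollary~\ref{cor:holder}}

We first build a band-limited cutoff. Let $J=\lceil L\rceil$, and let $\varphi$ be the probability density on $\R^d$ proportional to
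\[
\prod_{i=1}^d\Big(\frac{\sin(z_i/J)}{z_i/J}\Big)^{2J}.
\]
Its Fourier transform is supported in $[-2,2]^d$. Each factor is at least $2/3$ on $[-1,1]$, and at most $(J/|z_i|)^{2J}$ everywhere. So $\varphi$ has mass $O(e^{-2J})=O(n^{-2})$ outside $[-eJ,eJ]^d$. Let $\chi$ be the convolution of $\varphi$ with the indicator of the centered cube of side $\rho+2eJ$. Then $\chi$ has spectrum in $[-2,2]^d$, we have $\|\chi\|_{L^2}^2\lesssim\rho^d$, and $|1-\chi|\lesssim n^{-2}$ on the centered cube of side $\rho$.

Write $f^\ast=\sum_jf_j$ as in the definition of $\Theta^\alpha(B)$. Let $x_Q$ be the center of $Q$, and put
\[
g_Q=\sum_{2^j\le1/h}g_j,\qquad g_j(x)=\chi\big((x-x_Q)/\ell\big)f_j(x).
\]
On $Q^+$ we have $|f^\ast-g_Q|\lesssim h^\alpha+n^{-2}\lesssim h^\alpha$. The function $z\mapsto g_j(x_Q+\ell z)$ has $L^2$ norm $O(\rho^{d/2}2^{-j\alpha})$ and spectrum in the ball of radius $2^j\ell+2\sqrt d$. If $\nu=\infty$, then $\ell=h$ and these radii are bounded, so \eqref{eq:norm} gives $\|g_Q\|_\Hs\lesssim\rho^{d/2}$. If $\nu<\infty$, then \eqref{eq:norm} and $\nu+d/2>\alpha$ give
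\[
\|g_Q\|_\Hs\lesssim\rho^{d/2}\sum_{2^j\le1/h}(1+2^j\ell)^{\nu+d/2}\,2^{-j\alpha}\lesssim\rho^{d/2}\big(1+m^{\nu+d/2}h^\alpha\big)\lesssim\rho^{d/2}m^{d/2}.
\]
In both cases $\|g_Q\|_\Hs^2\lesssim G$.

Next, $\ve^2N\asymp m^dN/N_0$. Also $N_0^\theta=m^d$, so $(1+N)^\theta\le m^d(1+N/N_0)$. This gives the bound on $\Psi$. Finally, \eqref{eq:light} follows from \eqref{eq:band}, because $v^2/G=L\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

The rule enters only through the next lemma, which is proved in \S\ref{sec:acq}. Recall $V_t$, $U_t$, $\omega_t$ and $W_t$ from Table~\ref{tab:not}.

\begin{lemma}\label{lem:acq}
Let $\ell\in[1/n,1]$, $v\ge1$ and $b=C_1v\sqrt L$, with $C_1$ large enough. For each of TS, EI and UCB, the following hold with probability at least $1-n^{-11}$.
\begin{itemize}
\item[(a)] $U_t\ge\fh_{t-1}(x)-b\,s_{t-1}(x)$ for all $t\le n$ and $x\in\X$.
\item[(b)] $\sum_{i\le t}(V_i(x^\ast)-U_i)_+\lesssim b\sum_{i\le t}\omega_i\,s_{i-1}(X_i)+bL$ for all $t\le n$.
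\item[(c)] $U_t\ge\max_\X V_t$ for at least $n/20$ values of $t\le n$.
\end{itemize}
\end{lemma}

We work on the intersection of the events of Theorem~\ref{thm:krr} and Lemma~\ref{lem:acq}. The rest of the proof is deterministic. Put $\Delta_t=f^\ast(x^\ast)-f^\ast(X_t)$ and
\begin{equation}\label{eq:delta}
\delta=b\sqrt{G/N_0}=C_1\,v\,L^{d+1}h^\alpha=C_1L^{2d+2}n^{\beta-1}.
\end{equation}
Note that $\ve\lesssim\delta$, and that $bL\le b\sqrt{GN_0}=\delta N_0$.

\paragraph{Step 1: sums of errors.} For $i\le t$ let
\[
e_i=|\fh_{i-1}-f^\ast|(X_i)+b\,s_{i-1}(X_i),\qquad e_{i,t}=|\fh_t-f^\ast|(X_i)+b\,s_t(X_i).
\]
Then $U_i-f^\ast(X_i)\le e_i$, so
\begin{equation}\label{eq:split}
\Delta_i\le f^\ast(x^\ast)-U_i+e_i.
\end{equation}
We have $s_t\le s_{i-1}$ and $b^2\ge L$. So \eqref{eq:sums} and Corollary~\ref{cor:holder} give, for every cell,
\begin{equation}\label{eq:cell}
\sum_{i\le t:\,X_i\in Q}(e_i^2+e_{i,t}^2)\lesssim b^2G\,(1+N_t^Q/N_0)=\delta^2(N_0+N_t^Q).
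\end{equation}
There are $O(\ell^{-d})=O(n/N_0)$ cells, and each point lies in at most $3^d$ of the cubes $Q^+$. Summing \eqref{eq:cell} over the cells and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:global}
\sum_{i\le n}e_i\lesssim n\delta.
\end{equation}
We can also sum with weights. On $Q^+$ we have $\omega\asymp\omega(x_Q)$, where $x_Q$ is the center of $Q$. Moreover $\sum_Q\omega(x_Q)\lesssim1$ and $\sum_Q\omega(x_Q)N_t^Q\lesssim W_t$. Thus $\sum_{i\le t}\omega_i(e_i^2+e_{i,t}^2)\lesssim\delta^2(N_0+W_t)$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:weighted}
\sum_{i\le t}\omega_i(e_i+e_{i,t})\lesssim\delta\,(N_0+W_t)\quad\text{for all }t\le n.
\end{equation}

\paragraph{Step 2: the first phase.} Let $\tau$ be the first $t\le n$ with $W_t\ge N_0$, and let $\tau=n$ if there is none. Then $W_\tau\le N_0+1\le2N_0$. Let $Q$ be the cell containing $x^\ast$. On $Q^+$ we have $\omega\gtrsim1$, so $N_{t-1}^Q\lesssim W_{t-1}<N_0$ for $t\le\tau$. By \eqref{eq:light},
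\[
V_t(x^\ast)\ge f^\ast(x^\ast)-\ve\quad\text{for }t\le\tau.
\]
Lemma~\ref{lem:acq}(b) and \eqref{eq:weighted} now give
\begin{equation}\label{eq:phase1}
\sum_{t\le\tau}\big(f^\ast(x^\ast)-\ve-U_t\big)_+\lesssim\sum_{t\le\tau}\omega_te_t+bL\lesssim\delta N_0.
\end{equation}
Combining this with \eqref{eq:split}, \eqref{eq:weighted} and $\omega\le1$, we obtain
\begin{equation}\label{eq:start}
\sum_{t\le\tau}\omega_t\Delta_t\lesssim\ve W_\tau+\delta N_0\lesssim\delta N_0.
\end{equation}

\paragraph{Step 3: the second phase.} Suppose that $\tau<n$. For $t\ge\tau$ we have $W_t\ge N_0$. Consider the weighted average regret
\[
\bar\Delta_t=W_t^{-1}\sum_{i\le t}\omega_i\Delta_i.
\]
By \eqref{eq:start}, $\bar\Delta_\tau\lesssim\delta$. Let $\tau\le t<n$. Lemma~\ref{lem:acq}(a) with $x=X_i$ gives $U_{t+1}\ge f^\ast(X_i)-e_{i,t}$ for each $i\le t$. Average these inequalities with the weights $\omega_i$ and use \eqref{eq:weighted}. This yields
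\begin{equation}\label{eq:bench}
f^\ast(x^\ast)-U_{t+1}\le\bar\Delta_t+C\delta.
\end{equation}
With \eqref{eq:split}, it follows that
\[
\bar\Delta_{t+1}-\bar\Delta_t=\frac{\omega_{t+1}}{W_{t+1}}\,(\Delta_{t+1}-\bar\Delta_t)\le\frac{\omega_{t+1}}{W_{t+1}}\,(C\delta+e_{t+1}).
\]
Group the rounds $i>\tau$ according to the integer $j\ge0$ for which $2^jN_0\le W_i<2^{j+1}N_0$. There are $O(L)$ groups, because $W_n\le n$. Within group $j$, the sum of the $\omega_i$ is at most $2^{j+1}N_0$. The sum of the $\omega_ie_i$ is $O(\delta2^jN_0)$, by \eqref{eq:weighted} at the last round of the group. So each group contributes $O(\delta)$ to $\sum_{i>\tau}\omega_i(C\delta+e_i)/W_i$. Hence $\bar\Delta_t\lesssim L\delta$ for all $t\ge\tau$, and \eqref{eq:bench} gives
\begin{equation}\label{eq:phase2}
f^\ast(x^\ast)-U_t\le CL\delta\quad\text{for }\tau<t\le n.
\end{equation}

\paragraph{Step 4: conclusion.} Sum \eqref{eq:split} over all rounds, and use \eqref{eq:global}, \eqref{eq:phase1} and \eqref{eq:phase2}. Since $N_0\le n$,
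\[
R_n\lesssim n\ve+\delta N_0+nL\delta+n\delta\lesssim nL\delta.
\]
By \eqref{eq:delta}, this is the stated bound.\qed

\subsection{Proof of Corollary~\ref{cor:gauss}}

Assumption (A) holds with $g_Q=f^\ast$, $A=B$ and $\ve=0$. As $\theta=0$, we have $\Psi(N)\lesssim L^{2d+1}$ for all $N$, and the first claim is \eqref{eq:band}. It implies that $V_t(x^\ast)\ge f^\ast(x^\ast)$ and $U_t-f^\ast(X_t)\le2b\,s_{t-1}(X_t)$ in every round. By Lemma~\ref{lem:acq}(b),
\[
R_n\le\sum_t(V_t(x^\ast)-U_t)_++2b\sum_ts_{t-1}(X_t)\lesssim b\sum_ts_{t-1}(X_t)+bL\lesssim b\sqrt{n\gamma_n}.
\]
The last step uses $\sum_ts_{t-1}^2(X_t)\le2\log\det(\Id+\Km_n)\le2\gamma_n$ and $\gamma_n\ge\log2$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $D=[0,1/2]^d$. Fix $\psi\in C_c^\infty(\R^d)$ with $0\le\psi\le1$, $\psi=1$ on $D$ and $\psi(1,\dots,1)=0$. With $\delta$ as in \eqref{eq:delta}, let
\[
f^\ast=-c\min(1,\delta)\,\psi,
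\]
where $c\le1$ is small enough for $c\psi$ to lie in both balls. Then $\max_\X f^\ast=0$. If $\nu\le d/2$, then $\beta\ge1$ and $\delta\ge1$, so $f^\ast$ does not depend on $n$.

Put $\eta=L^{-(d+3)(2+d/\nu)}$. Each round with $X_t\in D$ costs $c\min(1,\delta)$. So it suffices to show that, on the events of Theorem~\ref{thm:krr} and Lemma~\ref{lem:acq}, more than $\eta n$ design points fall in $D$. Suppose that they do not.

Let $h'=\eta^{-1/(2\nu+d)}h$. Since $\ell/h$ and $1/h$ are positive powers of $n$, we have $h'\le\min(\ell,1/8)$. We claim that some $x\in D$, lying in a cell $Q$, satisfies
\begin{equation}\label{eq:hole}
\#\{i\le n:|X_i-x|\le h'\}\lesssim\eta n(h')^d,\qquad N_n^Q\lesssim N_0.
\end{equation}
Draw $x$ uniformly from $[1/8,3/8]^d$. The first count involves only points of $D$, so its mean is $O(\eta n(h')^d)$. If $\nu=\alpha$, then $N_0=n$ and the second bound is trivial. If $\nu>\alpha$, then $r\to0$, so $Q^+\subset D$, and $N_n^Q$ has mean $O(\eta nr^d)=O(\eta L^dN_0)=O(N_0)$. Markov's inequality gives \eqref{eq:hole}.

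Let $u=u_0((\cdot-x)/h')$, where $u_0$ is a fixed smooth function supported in the unit ball with $u_0(0)=1$. By \eqref{eq:norm} and \eqref{eq:hole},
\[
\|u\|_n^2\lesssim(\ell/h')^{2\nu}+\eta n(h')^d=2\,\eta^{2\nu/(2\nu+d)}h^{-2\alpha}=2L^{-2(d+3)}h^{-2\alpha}.
\]
So \eqref{eq:var} and \eqref{eq:delta} give $v\,s_n(x)\gtrsim vL^{d+3}h^\alpha\asymp L^2\delta$. By \eqref{eq:light}, for every $t\le n$,
\[
V_t(x)\ge f^\ast(x)-\ve+\tfrac12v\,s_n(x)\ge L\delta.
\]
By Lemma~\ref{lem:acq}(c), $U_t\ge L\delta$ in at least $n/20$ rounds. Since $f^\ast\le0$, we have $e_t\ge U_t$, and so $\sum_te_t\ge nL\delta/20$. This contradicts \eqref{eq:global} for large $n$.\qed

\subsection{Proof of Lemma~\ref{lem:info}}\label{sec:info}

After dilation we have $\ell=1$, and the points lie in a cube of side $\rho$, where $\kappa\rho=33L$. By Poisson summation,
\[
k^{\rm per}(z):=\sum_{j\in\mathbb Z^d}k(z+2\rho j)=\sum_{j\in\mathbb Z^d}\lambda_je^{\im\xi_j\cdot z},\qquad\xi_j=\frac{\pi j}\rho,\quad\lambda_j=\Big(\frac\pi\rho\Big)^dS(\xi_j)\le S(\xi_j).
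\]
By \eqref{eq:kdecay}, $|k^{\rm per}-k|\lesssim n^{-33}$ on $[-\rho,\rho]^d$. So the two kernel matrices differ by at most $1/n$ in operator norm, and
\[
\log\det(\Id+\Km)\le1+\log\det(\Id+\Km^{\rm per})\le1+\sum_j\log(1+N\lambda_j).
\]
For the last step, note that $\Km^{\rm per}$ is a sum of positive semidefinite rank-one matrices with traces $N\lambda_j$. Adding one of them raises the log-determinant by at most $\log(1+N\lambda_j)$.

For $R\ge1$, there are $O((\rho R)^d)$ terms with $|\xi_j|\le R$, and each is $O(L)$. The remaining terms sum to at most $N\sum_{|\xi_j|>R}S(\xi_j)$. If $\nu<\infty$, take $R=(1+N)^{1/(2\nu+d)}$. The remainder is then $O(N\rho^dR^{-2\nu})=O((\rho R)^d)$, and the total is $O(L^{d+1}(1+N)^\theta)$. If $\nu=\infty$, take $R=2\sqrt L$. The remainder is then $O(N\rho^de^{-R^2/4})=O(\rho^d)$, and the total is $O(L^{2d+1})$.\qed

\subsection{Proof of Lemma~\ref{lem:acq}}\label{sec:acq}

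Within round $t$ we write $\fh$ and $s$ for $\fh_{t-1}$ and $s_{t-1}$. By \eqref{eq:var}, $n^{-1/2}\le s\le1$. For UCB and EI we show that $U_t\ge\max_\X V_t$ in every round, which implies all three claims.

\paragraph{UCB:} Since $b\ge v$, we have $U_t\ge V_t(X_t)=\max_\X V_t$.

\paragraph{EI:} We use comparisons of the kind introduced in \cite{Bull,WdF}. Let $\bar f=\max_\X\fh$, let $\phi$ be the standard normal density, and put $y=(\fh(X_t)-\bar f)/(v\,s(X_t))\le0$. Since $\E(y+\zeta)_+\le\phi(y)$ for $y\le0$,
\[
\mathrm{EI}_t(X_t)\le v\,s(X_t)\,\phi(y).
\]
At a maximizer of $\fh$ we have $\mathrm{EI}_t\ge v\,n^{-1/2}\phi(0)$. Hence $y^2\le L$, that is, $\bar f\le\fh(X_t)+v\sqrt L\,s(X_t)$. For any $x\in\X$ we also have $\mathrm{EI}_t(x)\ge\Prob(\zeta\ge1)(V_t(x)-\bar f)_+$. As $\phi(0)/\Prob(\zeta\ge1)<3$,
\[
V_t(x)\le\bar f+3v\,s(X_t)\le\fh(X_t)+(3+\sqrt L)\,v\,s(X_t)\le U_t.
\]

\paragraph{TS, claim (a):} Conditioning reduces the variance of Gaussian increments. So, given $\F_{t-1}$,
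\[
\E\{Z_t(x)-Z_t(x')\}^2\le2\{1-K(x,x')\}\lesssim(n|x-x'|)^{\min(\nu,1)}.
\]
Take a net of $\X$ with mesh $n^{-C_2}$ and $O(n^{C_2d})$ points. If $C_2$ is large, Dudley's entropy bound and the Borell inequality show that, with probability at least $1-n^{-14}$, $Z_t$ varies by at most $1/n$ between points at distance at most $n^{-C_2}$. The function $s$, being the standard deviation of $Z_t$, then also varies by at most $1/n$ between such points. A union bound over the net and over the rounds, together with $s\ge n^{-1/2}$, gives
\begin{equation}\label{eq:draw}
v\,|Z_t(x)|\le\tfrac12b\,s_{t-1}(x)\quad\text{for all }t\le n,\ x\in\X,
\end{equation}
with probability at least $1-n^{-12}$, if $C_1$ is large. Let $M_t=\max_\X(\fh+vZ_t)$. On the event \eqref{eq:draw} we have $U_t\ge M_t\ge\fh(x)-b\,s(x)$ for all $x\in\X$. This is (a).

\paragraph{TS, claim (b):} We localize the comparison with an optimistic draw that underlies \cite{AG,AL}. Condition on $\F_{t-1}$ and decompose
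\[
Z_t=Z^\perp+\zeta\,\Gamma,\qquad\zeta=\frac{Z_t(x^\ast)}{s(x^\ast)},\qquad\Gamma(x)=\frac{C_{t-1}(x^\ast,x)}{s(x^\ast)}.
\]
Here $\zeta\sim N(0,1)$ is independent of $Z^\perp$, and $Z^\perp(x^\ast)=0$. We have $|\Gamma|\le s$ everywhere, and $|\Gamma(x)|\le n^{-9}$ for $|x-x^\ast|\ge r$ by Theorem~\ref{thm:decay}. Therefore
\begin{equation}\label{eq:Gamma}
|\Gamma(x)|\le3\,\omega(x)s(x)+n^{-9}.
\end{equation}
Let $\zeta'\sim N(0,1)$ be independent of $Z_t$, and let $X'$ be the point selected from the function $f'=\fh+v(Z^\perp+\zeta'\Gamma)$. Then $X'$ has the same conditional law as $X_t$, and it is independent of $\zeta$. If $1\le\zeta'\le2$, then $f'(X')\ge f'(x^\ast)\ge V_t(x^\ast)$, and so
\[
M_t\ge f'(X')+v(\zeta-\zeta')\Gamma(X')\ge V_t(x^\ast)-v(|\zeta|+2)\,|\Gamma(X')|.
\]
The shortfall $D_t=(V_t(x^\ast)-M_t)_+$ is independent of $\zeta'$. Multiplying by the indicator of $\{1\le\zeta'\le2\}$, taking expectations and using \eqref{eq:Gamma}, we obtain
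\begin{equation}\label{eq:short}
\E(D_t\mid\F_{t-1})\lesssim v\,\E\big(\omega_t\,s(X_t)\mid\F_{t-1}\big)+v\,n^{-9}.
\end{equation}
On the event \eqref{eq:draw} we have $(V_t(x^\ast)-U_t)_+\le D_t\le v+b/2\le b$. Take $z=12L$ in \eqref{eq:mult}. Apply the first inequality there to $\min(D_i/b,1)$, then use \eqref{eq:short}, and then apply the second inequality to $\omega_is_{i-1}(X_i)$. This gives (b).

\paragraph{TS, claim (c):} Evaluating the draw at a maximizer of $V_t$ shows that
\[
\Prob\big(M_t\ge\max_\X V_t\mid\F_{t-1}\big)\ge\Prob(\zeta\ge1)>0.15.
\]
By the second inequality in \eqref{eq:mult}, this event occurs in at least $0.075\,n-12L\ge n/20$ rounds. Since $U_t\ge M_t$, claim (c) follows. The total failure probability is at most $4n^{-12}\le n^{-11}$.\qed

\begin{thebibliography}{99}\small
\bibitem{AY} Y.~Abbasi-Yadkori. \emph{Online Learning for Linearly Parametrized Control Problems}. PhD thesis, University of Alberta, 2012.
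\bibitem{AL} M.~Abeille and A.~Lazaric. Linear Thompson sampling revisited. \emph{Electron. J. Stat.}, 11, 2017.
\bibitem{AG} S.~Agrawal and N.~Goyal. Further optimal regret bounds for Thompson sampling. \emph{AISTATS}, 2013.
\bibitem{BSK} F.~Berkenkamp, A.~P. Schoellig and A.~Krause. No-regret Bayesian optimization with unknown hyperparameters. \emph{J. Mach. Learn. Res.}, 20, 2019.
\bibitem{BK} I.~Bogunovic and A.~Krause. Misspecified Gaussian process bandit optimization. \emph{NeurIPS}, 2021.
\bibitem{Bull} A.~D. Bull. Convergence rates of efficient global optimization algorithms. \emph{J. Mach. Learn. Res.}, 12, 2011.
\bibitem{CG} S.~R. Chowdhury and A.~Gopalan. On kernelized multi-armed bandits. \emph{ICML}, 2017.
\bibitem{CT} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 34, 1973.
\bibitem{DMS} S.~Demko, W.~F. Moss and P.~W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.}, 43, 1984.
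\bibitem{GL} J.~A. Grant and D.~S. Leslie. On Thompson sampling for smoother-than-Lipschitz bandits. \emph{AISTATS}, 2020.
\bibitem{HB} N.~Hamidi and M.~Bayati. On frequentist regret of linear Thompson sampling. arXiv:2006.06790.
\bibitem{HSL} H.~Hu and D.~Simchi-Levi. Tight sequential confidence intervals for online kernel regression. arXiv:2611.19772.
\bibitem{JBG} D.~Janz, D.~R. Burt and J.~Gonz\'alez. Bandit optimisation of functions in the Mat\'ern kernel RKHS. \emph{AISTATS}, 2020.
\bibitem{Lat} T.~Lattimore. A lower bound for linear and kernel regression with adaptive covariates. \emph{COLT}, 2023.
\bibitem{LSW} T.~Lattimore, C.~Szepesv\'ari and G.~Weisz. Learning with good feature representations in bandits and in RL with a generative model. \emph{ICML}, 2020.
\bibitem{LS} Z.~Li and J.~Scarlett. Gaussian process bandit optimization with few batches. \emph{AISTATS}, 2022.
\bibitem{LWS} Y.~Liu, Y.~Wang and A.~Singh. Smooth bandit optimization: generalization to H\"older space. \emph{AISTATS}, 2021.
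\bibitem{Roy} S.~Roy, P.~Jaiswal, A.~Bhattacharya, D.~Pati and B.~K. Mallick. Frequentist regret analysis of Gaussian process Thompson sampling via fractional posteriors. arXiv:2602.14472.
\bibitem{RVR} D.~Russo and B.~Van Roy. Learning to optimize via posterior sampling. \emph{Math. Oper. Res.}, 39, 2014.
\bibitem{SVZ} S.~Salgia, S.~Vakili and Q.~Zhao. A domain-shrinking based Bayesian optimization algorithm with order-optimal regret performance. \emph{NeurIPS}, 2021.
\bibitem{SBC} J.~Scarlett, I.~Bogunovic and V.~Cevher. Lower bounds on regret for noisy Gaussian process bandit optimization. \emph{COLT}, 2017.
\bibitem{Sil} B.~W. Silverman. Spline smoothing: the equivalent variable kernel method. \emph{Ann. Statist.}, 12, 1984.
\bibitem{SKKS} N.~Srinivas, A.~Krause, S.~M. Kakade and M.~Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. \emph{ICML}, 2010.
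\bibitem{TI} S.~Takeno and S.~Iwazaki. On regret bounds of Thompson sampling for Bayesian optimization. arXiv:2603.09276.
\bibitem{TIT} S.~Takeno, S.~Iwazaki and I.~Takeuchi. Near-optimal regret bounds for UCB-style Gaussian process bandits via data thinning. arXiv:2610.28136.
\bibitem{TGRV} H.~Tran-The, S.~Gupta, S.~Rana and S.~Venkatesh. Regret bounds for expected improvement algorithms in Gaussian process bandit optimization. \emph{AISTATS}, 2022.
\bibitem{VKP} S.~Vakili, K.~Khezeli and V.~Picheny. On information gain and regret bounds in Gaussian process bandits. \emph{AISTATS}, 2021.
\bibitem{VSJ} S.~Vakili, J.~Scarlett and T.~Javidi. Open problem: tight online confidence intervals for RKHS elements. \emph{COLT}, 2021.
\bibitem{Valko} M.~Valko, N.~Korda, R.~Munos, I.~Flaounas and N.~Cristianini. Finite-time analysis of kernelised contextual bandits. \emph{UAI}, 2013.
\bibitem{vdVvZ} A.~W. van der Vaart and J.~H. van Zanten. Bayesian inference with rescaled Gaussian process priors. \emph{Electron. J. Stat.}, 1, 2007.
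\bibitem{WZWN} H.~Wang, Y.~Zheng, S.~Wang and S.~H. Ng. Convergence rates of Gaussian process Thompson sampling for efficient global optimization. arXiv:2610.19925.
\bibitem{WZ} W.~Wang and X.~Zhang. On the suboptimality of GP-UCB under polynomial effective optimism. arXiv:2312.01386.
\bibitem{WdF} Z.~Wang and N.~de Freitas. Theoretical analysis of Bayesian optimisation with unknown Gaussian process hyper-parameters. arXiv:1406.7758.
\bibitem{WWR} J.~Whitehouse, Z.~S. Wu and A.~Ramdas. On the sublinear regret of GP-UCB. \emph{NeurIPS}, 2023.
\bibitem{Xu} Y.~Xu. Bellman-sufficient information complexity. arXiv:2606.11171.
\bibitem{YBP} Y.~Yang, A.~Bhattacharya and D.~Pati. Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.
\bibitem{ZK} F.~Zhdanov and Y.~Kalnishkan. An identity for kernel ridge regression. \emph{Theoret. Comput. Sci.}, 473, 2013.
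\end{thebibliography}

\end{document}
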